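\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Quartic Horndeski, inhomogeneous black holes, horizon flows and conductivity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the DC thermoelectric response of static black holes without planar symmetry in four-dimensional shift-symmetric quartic Horndeski gravity, for arbitrary functions $G_2$, $G_4$ and any number of scalars. The response follows from an explicit, self-adjoint Stokes system on the horizon. Whenever the horizon dissipation is positive, the electric conductivity obeys $\det\sigma\geq1$, at any coupling and any strength of disorder. We then show that the violation of $\kappa/T\geq4\pi^2/3$ reported for $G_4\propto\sqrt{-X}$ does not occur. The coupling raises the bound, both for the planar solutions and for striped horizons of any amplitude which locally minimize each term of the entropy. For general horizons we obtain a bound with an explicit correction. Finally, for planar black holes with $G_4\propto|\partial\psi|^q$ and positive dissipation, we find the exact infimum of $\kappa/T$. True violations exist precisely when $q>2$, and the infimum tends to zero as $q\to\infty$.}

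\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Horndeski gravity~\cite{Horndeski} couples the derivatives of a scalar field to curvature while keeping the field equations of second order. Its shift- and reflection-symmetric sector is specified by two functions of $X:=-(\partial\psi)^2/2$,
\begin{equation}
\mathcal L=G_2+G_4R+G_{4,X}\left[(\Box\psi)^2-\psi_{\mu\nu}\psi^{\mu\nu}\right],\label{eq:L}
\end{equation}
where indices on a scalar denote covariant derivatives. Since the couplings need not be treated as small, the theory is a useful test of which holographic statements are special to Einstein gravity.

Transport in this theory has been studied by giving the scalars a profile linear in the boundary coordinates, which relaxes momentum while the metric stays homogeneous~\cite{Bardoux,AW}. The coupling $G_4\propto X$ was treated in~\cite{Jiang,BL}. Figueroa and Pallikaris~\cite{FP} took one copy of \eqref{eq:L} per planar direction with $G_4=\alpha\sqrt{-X}$, and obtained exact black holes together with their DC conductivities. Baggioli, Cisterna and Pallikaris~\cite{BCP} did the same for an $\mathrm O(2)$ doublet with arbitrary functions. All of these computations rely on homogeneity.

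Much more is known in Einstein gravity. There, the DC response of any holographic lattice follows from Stokes equations on the horizon~\cite{DG,BDG}. Combined with a variational principle~\cite{Lucas}, these give two bounds which are valid for arbitrary, on average isotropic, disorder~\cite{GLSS,GLS},
\begin{equation}
\sigma\geq1,\qquad \frac{\kappa}{T}\geq\frac{4\pi^2}{3}.\label{eq:old}
\end{equation}
Here $\kappa$ is the heat conductivity at zero electric current, the scalars are massless and minimally coupled, and $16\pi G_{\rm N}$, the gauge coupling and the AdS radius are set to one. The second bound uses the fact that the horizon locally minimizes area. The Stokes equations were extended to Gauss--Bonnet gravity in~\cite{DGGM}, but we know of no extension to \eqref{eq:L}. As for the thermal bound, it fails in a critical Horndeski model with a radial scalar~\cite{Liu}, and nonlinear kinetic terms can also make $\kappa/T$ small, as remarked in~\cite{BL}. The main holographic conclusion of~\cite{FP} is that the square-root coupling violates it as well.

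In this work we remove the assumption of homogeneity and revisit both bounds. Our main result is the closed horizon system \eqref{eq:cons}--\eqref{eq:stokes}. It holds for arbitrary $G_2$ and $G_4$ and covers the actions of~\cite{BL,FP,BCP} at once. It implies that the electric bound survives in all of these theories, provided that the horizon dissipation is positive. For the model of~\cite{FP} it leads to the opposite of the conclusion drawn there: the planar solutions obey a bound stronger than \eqref{eq:old}, which we extend to inhomogeneous horizons in \eqref{eq:stripebound} and \eqref{eq:genbound}. Among positive power-law couplings, an actual violation by planar solutions with positive dissipation requires growth faster than $|\partial\psi|^2$, and its largest possible size is given by \eqref{eq:cq}.

In section~\ref{sec:model} we present the theory and its backgrounds, and in section~\ref{sec:entropy} we compute the second variation of the entropy. Section~\ref{sec:holo} contains the horizon equations and the bounds. We conclude in section~\ref{sec:conc}. The linearization of the field equations is carried out in appendix~\ref{app}.

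\section{The model: action, field equations and black hole backgrounds\label{sec:model}}

Writing $G\equiv G_4$, we consider
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[R+6-\frac14F_{\mu\nu}F^{\mu\nu}+\sum_I\left(G_2+GR+G_X\Psi\right)\Big],\label{eq:action}
\end{equation}
where
\begin{equation}
X:=-\tfrac12\psi_\mu\cdot\psi^\mu=:-\tfrac12Y^2,\qquad \Psi:=\Box\psi\cdot\Box\psi-\psi_{\mu\nu}\cdot\psi^{\mu\nu}.
\end{equation}
Each value of $I$ labels a multiplet $\psi$ of scalars with its own $X$ and its own smooth functions $G_2(X)$, $G(X)$. We suppress this label under the summation sign. A dot always denotes the Euclidean contraction within a multiplet. Two singlets give the construction of~\cite{FP}, and one doublet gives that of~\cite{BCP}.

The metric field equations~\cite{FP,BCP} are $\mathcal G_{\mu\nu}=0$, with
\begin{equation}
\mathcal G_{\mu\nu}=R_{\mu\nu}-\tfrac12F_{\mu\rho}F_\nu{}^\rho+\sum_I\left(GR_{\mu\nu}+G_XU_{\mu\nu}+G_{XX}V_{\mu\nu}-\tfrac12G_{2X}\psi_\mu\cdot\psi_\nu\right)+g_{\mu\nu}(\cdots),\label{eq:eom}
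\end{equation}
where we will not need the coefficient of $g_{\mu\nu}$, and
\begin{align}
U_{\mu\nu}&=R_{\mu\rho\nu\sigma}\psi^\rho\cdot\psi^\sigma+2R_{\rho(\mu}\psi_{\nu)}\cdot\psi^\rho-\tfrac12R\,\psi_\mu\cdot\psi_\nu+\psi_{\mu\rho}\cdot\psi^\rho{}_\nu-\Box\psi\cdot\psi_{\mu\nu},\\
V_{\mu\nu}&=-\tfrac12\Psi\,\psi_\mu\cdot\psi_\nu-X_\mu X_\nu+2X^\rho\psi_{\rho(\mu}\cdot\psi_{\nu)}-X^\rho\psi_\rho\cdot\psi_{\mu\nu}-2X_{(\mu}\psi_{\nu)}\cdot\Box\psi .\label{eq:V}
\end{align}

By the \emph{square-root model} we mean the theory of~\cite{FP}: two singlets with nonvanishing spacelike gradients and
\begin{equation}
G_2=\eta X,\qquad G=aY,\qquad \eta>0,\qquad a:=\alpha/\sqrt2\geq0 .
\end{equation}
It has a simple geometric form, a special case of the hypersurface decomposition of~\cite{GLPV}. Let $n_\mu=\psi_\mu/Y$, let $\mathcal K_{\mu\nu}$ and $R^{(3)}$ be the extrinsic and scalar curvatures of the level sets of $\psi$, and put $Z^\mu=\mathcal Kn^\mu-n^\nu\nabla_\nu n^\mu$. Then
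\begin{equation}
R=R^{(3)}+\mathcal K^2-\mathcal K_{\mu\nu}\mathcal K^{\mu\nu}-2\nabla_\mu Z^\mu,\qquad \Psi=Y^2(\mathcal K^2-\mathcal K_{\mu\nu}\mathcal K^{\mu\nu})+2YZ^\mu Y_\mu ,
\end{equation}
so $GR+G_X\Psi=aYR^{(3)}$ up to a divergence. This is an Einstein--Hilbert action on every level set, integrated over $\psi$. Its contribution to $\mathcal G_{\mu\nu}$ is therefore $aY$ times the Einstein tensor of the level set.

\subsection{Static black holes without planar symmetry}

Our backgrounds are static, purely electric, asymptotically AdS solutions with a connected regular horizon at temperature $T>0$. They are periodic in $x^i=\{x,y\}$, up to shifts of the scalars, and the exterior is the product of a torus and a radial interval. In terms of the proper distance $\varrho$ from the horizon,
\begin{align}
ds^2&=-(2\pi T\varrho)^2\left[1+\mathcal O(\varrho^2)\right]dt^2+d\varrho^2+\left[h_{ij}+\varrho^2B_{ij}+\mathcal O(\varrho^4)\right]dx^idx^j,\nonumber\\
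\psi&=\psi(x^i)+\tfrac12\lambda\varrho^2+\mathcal O(\varrho^4),\qquad A_t=\pi T\rho\,\varrho^2+\mathcal O(\varrho^4).\label{eq:bg}
\end{align}
The horizon data $h_{ij},B_{ij},\psi,\lambda,\rho$ all depend on $x^i$. The coordinates $r=\pi T\varrho^2$ and $\tau=t+\ln r/(4\pi T)$ are regular on the future horizon. We write $D_i$, $\epsilon_{ij}$ and $K$ for the connection, area form and Gauss curvature of $h_{ij}$, and set $B:=h^{ij}B_{ij}$. The average $\av{f}$ is $\int d^2x\sqrt h\,f$ divided by the coordinate area of a cell.

For each scalar of the square-root model, let $n$ and $e$ be the unit normal and unit tangent to its level curves on the horizon, and define
\begin{equation}
k:=D_in^i,\qquad \beta:=B_{ee}-\lambda k/Y .
\end{equation}
On the horizon, the mixed $tt$ component of the spacetime Einstein tensor is $B-K$. That of a level set is $\beta$, by the Gauss equation. Hence $\mathcal G^t{}_t=0$ reads
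\begin{equation}
\rho^2+4B+\sum_I\left(\eta Y^2+4aY\beta\right)=12+4K .\label{eq:constraint}
\end{equation}

\subsection{Planar black holes for power-law couplings\label{sec:planar}}

We will also need the homogeneous solutions for two singlets with $G_2=\eta X$ and $G=\gamma Y^q$, where $\eta,\gamma,q>0$. Using the area radius $r$, take $\psi^I=px^I$ with $p>0$, so that $Y=p/r$, and
\begin{equation}
ds^2=-N^2Fdt^2+\frac{dr^2}{F}+r^2(dx^2+dy^2),\qquad A_t'=\frac{NQ_e}{r^2}.
\end{equation}
Define
\begin{equation}
s:=1+(2-q)G,\qquad \mathcal V:=1+2(1-q)G,\qquad \mathcal U:=6r^2-\eta p^2-\frac{Q_e^2}{2r^2}.\label{eq:sV}
\end{equation}
Since $\Psi=-2Y^2(\nabla r)^2/r^2$, reduction on the plane at fixed charge gives the two-dimensional Lagrangian $r^2(1+2G)R^{(2)}+2\mathcal V(\nabla r)^2+\mathcal U$. Its metric equations are
\begin{equation}
rs\,\frac{(N^2F)'}{N^2}+\mathcal VF=\frac{\mathcal U}{2},\qquad rs\,\frac{N'}{N}=(rs)'-\mathcal V=q(q-1)G .\label{eq:odes}
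\end{equation}
The scalar equations hold identically, and the remaining equation follows from the Bianchi identity. The solution is
\begin{equation}
N=\exp\left(-\int_r^\infty\frac{q(q-1)G}{rs}\,dr\right),\qquad F=\frac1{2rsN}\int_{r_0}^rN\mathcal U\,dr .\label{eq:planarsol}
\end{equation}
For $q=1$ and $q=2$ it is the solution of~\cite{FP} and~\cite{Jiang,BL}, respectively; similar quadratures for a doublet appear in~\cite{BCP}. If $s$ and $\mathcal U$ are positive at $r_0$, they are positive for all $r>r_0$. Then \eqref{eq:planarsol} is a black hole with a regular exterior, and $N\to1$, $F\sim r^2$ at infinity. Its horizon data are $\lambda=0$, $\rho=Q_e/r_0^2$ and $B_{ij}=B_0h_{ij}$ with $B_0=F'(r_0)/(2r_0)>0$. By \eqref{eq:odes}, they obey
\begin{equation}
\rho^2+2\eta Y^2+8sB_0=12 .\label{eq:planarcon}
\end{equation}

\section{Black hole entropy\label{sec:entropy}}

The Wald entropy density~\cite{IW} of \eqref{eq:bg} is $4\pi\av{1+\sum_IG}$. In the square-root model this becomes
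\begin{equation}
\mathcal S=4\pi\left(\av1+a\av{Y_1}+a\av{Y_2}\right).\label{eq:entropy}
\end{equation}
The first term is the area. By the coarea formula, each of the others is the length of the level curves of a scalar, integrated over its values.

Displace the horizon within a static slice to $\varrho=f(x^i)$, with $f$ small. To second order, the induced metric changes by $f^2B_{ij}+D_ifD_jf$ and the scalar by $\lambda f^2/2$. Using $\av{\partial_n\phi}=-\av{k\phi}$ for any function $\phi$, we find that the three averages in \eqref{eq:entropy} change by one half of
\begin{equation}
\mathcal I_0[f]=\av{|Df|^2+Bf^2},\qquad \mathcal I_I[f]=\av{Y\left[(\partial_ef)^2+\beta f^2\right]},\quad I=1,2 .\label{eq:second}
\end{equation}
The condition $\mathcal I_0\geq0$ is the area-minimizing property used in~\cite{GLS}. The conditions $\mathcal I_{1,2}\geq0$ are its counterparts for the other two terms. The planar solutions satisfy all three strictly. We will indicate where each of them is assumed.

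\section{Holographic aspects\label{sec:holo}}

\subsection{Thermoelectric DC transport}

We introduce constant sources $E_i$ and $\zeta_i=-\partial_iT/T$ in the time-independent form of~\cite{DGGM}, using ingoing time. The linear perturbation is regular on the future horizon and invariant under $\xi=\partial_\tau$. Under a lattice translation by $L^i$, it returns to itself up to the rescaling $d\tau\to(1-\zeta_iL^i)d\tau$ and the shift $A\to A+E_iL^id\tau$.

Since $T>0$, a small shift of the radial coordinate sets $\delta g_{\tau\tau}=0$ on the horizon $r=0$. This surface is then null, with generator
\begin{equation}
\ell=\partial_\tau+v^i\partial_i,\qquad v_i:=-\delta g_{\tau i}|_{r=0}.
\end{equation}
Define a local temperature by $\nabla_\ell\ell=2\pi\mathcal T\ell$. The behavior under lattice translations implies that, on the horizon,
\begin{equation}
-D_i\mathcal T=T(\zeta_i+D_i\vartheta),\qquad F_{i\tau}=E_i+D_iw,\label{eq:sources}
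\end{equation}
with $v^i$, $\vartheta$ and $w$ periodic.

The electric current is $\sqrt{-g}F^{ir}$. Following~\cite{LLP}, the heat current is $\sqrt{-g}H^{ir}$, where $H^{\mu\nu}$ is the Noether charge of $\xi$. For \eqref{eq:action} we find in appendix~\ref{app} that
\begin{align}
H^{\mu\nu}={}&-2\Big(1+\sum_IG\Big)\nabla^{[\mu}\xi^{\nu]}-\xi^\rho A_\rho F^{\mu\nu}\nonumber\\
&+4\sum_I\left[\nabla^{[\mu}G\,\xi^{\nu]}+G_X\psi^{[\mu}\cdot\left(\xi^{\nu]}\Box\psi-\psi^{\nu]}{}_\rho\xi^\rho\right)\right].\label{eq:H}
\end{align}
On shell, $\nabla_\nu F^{\mu\nu}=0$ and $\nabla_\nu H^{\mu\nu}\propto\xi^\mu$. The components of $F^{\mu\nu}$ and $H^{\mu\nu}$ without a $\tau$ index vanish on the background, by time reversal. They still vanish after a constant rescaling of $\tau$ or shift of $A_\tau$, so their perturbations are periodic. The $r$ components of the two equations then state that both currents are conserved on each radial slice. The $i$ components state that their cell averages, $\mathcal J^i$ and $\mathcal Q^i$, do not depend on $r$.

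We may therefore evaluate the currents on the horizon. As shown in appendix~\ref{app}, this gives
\begin{equation}
\mathcal J^i=\av{j^i},\qquad \mathcal Q^i=4\pi T\av{s^{ij}v_j},\label{eq:flux}
\end{equation}
where
\begin{equation}
j_i:=E_i+D_iw+\rho v_i,\qquad s^{ij}:=h^{ij}+\sum_I\left(Gh^{ij}+G_X\psi^i\cdot\psi^j\right).
\end{equation}

What remains is an equation for $v$. In the appendix we compute $\mathcal G_{\mu i}\ell^\mu$ on the horizon and find that it contains no part of the perturbation other than $v,\vartheta,w$. To state the result, we introduce
\begin{equation}
\omega:=\epsilon^{ij}D_iv_j,\qquad u:=v^i\psi_i,\qquad \mathcal Cv:=G_XD_iv^i-v^iD_iG_X ,
\end{equation}
and the adjoint $\mathcal C^\dagger_i\phi=-G_XD_i\phi-2\phi D_iG_X$. We also need the following background quantities, in which $\psi_{ij}=D_iD_j\psi$:
\begin{align}
\mathcal V&:=1+\sum_I(G-2XG_X),\qquad \mathcal D:=\tfrac12\left(D^2\psi\cdot D^2\psi-\psi_{ij}\cdot\psi^{ij}\right),\\
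m&:=G_{2X}-2G_XB-2G_{XX}\left(\psi^i\cdot D_i\lambda-B_{ij}\psi^i\cdot\psi^j-2\lambda\cdot D^2\psi\right),\\
t_{ij}&:=-\mathcal D\,\psi_i\cdot\psi_j-X_iX_j+2X^l\psi_{l(i}\cdot\psi_{j)}-X^l\psi_l\cdot\psi_{ij}-2X_{(i}\psi_{j)}\cdot D^2\psi,\\
\mathcal M_{ij}&:=-2\mathcal VKh_{ij}+\sum_I\left(m\,\psi_i\cdot\psi_j+2G_X\mathcal Dh_{ij}-2G_{XX}t_{ij}\right).
\end{align}
For a singlet, inserting $\psi_i=(Y,0)$ and $X_i=-Y\psi_{1i}$ in an orthonormal frame gives $t_{ij}=Y^2\mathcal Dh_{ij}$. The closed system on the horizon is
\begin{gather}
D_ij^i=0,\qquad D_i(s^{ij}v_j)=0,\label{eq:cons}\\
\epsilon_{ij}D^j(\mathcal V\omega)+\mathcal M_{ij}v^j-2\sum_I\left[\lambda\cdot\psi_i\,\mathcal Cv+\mathcal C_i^\dagger(\lambda\cdot u)\right]=4\pi Ts_i{}^j(\zeta_j+D_j\vartheta)+\rho(E_i+D_iw).\label{eq:stokes}
\end{gather}
For $G=0$ and $G_2=X$ these are the equations of~\cite{DG,BDG}. The Horndeski terms make the viscosity $\mathcal V$ position dependent and the flow compressible. They also produce the terms in square brackets, which are invisible on homogeneous backgrounds.

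The operator on the left of \eqref{eq:stokes} is manifestly symmetric, so a variational principle of the type used in~\cite{Lucas,GLS} is available. Call a periodic pair $(\tilde v,\tilde\jmath)$ \emph{admissible} if it obeys \eqref{eq:cons}, and let $\tilde{\mathcal Q}^i,\tilde{\mathcal J}^i$ be its fluxes \eqref{eq:flux}. Consider the quadratic form
\begin{equation}
\mathcal P[v,j]:=\Big\langle\mathcal V\omega^2+\mathcal M_{ij}v^iv^j-4\sum_I(\lambda\cdot u)\,\mathcal Cv+|j-\rho v|^2\Big\rangle .\label{eq:P}
\end{equation}
Contracting \eqref{eq:stokes} with $\tilde v^i$ and integrating by parts, we find that the associated bilinear form satisfies
\begin{equation}
\mathcal P[v,j;\tilde v,\tilde\jmath]=\zeta_i\tilde{\mathcal Q}^i+E_i\tilde{\mathcal J}^i\label{eq:weak}
\end{equation}
for a solution $(v,j)$ and any admissible pair. Taking both pairs to be solutions proves the Onsager relations, and identifies $\mathcal P$ as the dissipated power.

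We call the horizon \emph{dissipative} if $\mathcal P>0$ on all nonzero admissible pairs. In that case \eqref{eq:weak} shows that $(v,j)$ is uniquely fixed by the sources, so the horizon data determine the whole transport matrix. Moreover, expanding $\mathcal P[v-\tilde v,j-\tilde\jmath]\geq0$ gives
\begin{equation}
\zeta_i\mathcal Q^i+E_i\mathcal J^i\geq2\left(\zeta_i\tilde{\mathcal Q}^i+E_i\tilde{\mathcal J}^i\right)-\mathcal P[\tilde v,\tilde\jmath].\label{eq:var}
\end{equation}

As a check, consider the backgrounds of section~\ref{sec:planar}. There $s^{ij}=sh^{ij}$, with $s$ and $\mathcal V$ as in \eqref{eq:sV}, and
\begin{equation}
\mathcal P=\av{\mathcal V\omega^2+mY^2|v|^2+|j-\rho v|^2},\qquad mY^2=\eta Y^2+2q^2GB_0>0 .
\end{equation}
These horizons are dissipative exactly when $\mathcal V\geq0$, since otherwise shear flows of short wavelength make $\mathcal P$ negative. A constant $v$ solves \eqref{eq:stokes}, and gives
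\begin{equation}
\sigma=1+\frac{\rho^2}{mY^2},\qquad \frac\kappa T=\frac{16\pi^2s^2}{\rho^2+\eta Y^2+2q^2GB_0}.\label{eq:planarkappa}
\end{equation}
This agrees with~\cite{FP} for $q=1$ and with~\cite{BL} for $q=2$.

\subsection{Bounds for the electric and thermal conductivities}

Throughout this subsection the horizon is assumed to be dissipative. We do not assume isotropy. For a constant covector $c_i$, let $\theta[c]$ be the harmonic one-form on the horizon in the class of $c_idx^i$, and define a symmetric matrix $\Sigma$ by
\begin{equation}
c_i\Sigma^{ij}c_j:=\av{|\theta[c]|^2}=\av{c_i\theta[c]^i}.
\end{equation}
This matrix is conformally invariant. Uniformizing the torus shows that $\det\Sigma=1$, so $\Sigma^{ij}=\delta^{ij}$ in the isotropic case. Inequalities between matrices are meant as inequalities between quadratic forms.

\paragraph{The electric conductivity.} Set $\zeta=0$ in \eqref{eq:var} and choose $\tilde v=0$, $\tilde\jmath=\theta[E]$. Every Horndeski term drops out of the right-hand side, which equals $E_i\Sigma^{ij}E_j$. Thus, in every theory \eqref{eq:action} and at any strength of disorder,
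\begin{equation}
\sigma\geq\Sigma,\qquad \det\sigma\geq1 .
\end{equation}

\paragraph{Absence of a violation in the square-root model.} For $q=1$ we have $N=1$, $B_0=2\pi T/r_0$ and $\rho=\mu/r_0$, where $\mu$ is the chemical potential. Equations \eqref{eq:planarkappa} and \eqref{eq:planarcon} become the two formulas of~\cite{FP},
\begin{equation}
\frac\kappa T=\frac{16\pi^2(r_0+ap)^2}{\mu^2+\eta p^2+4\pi apT},\qquad 12r_0^2=\mu^2+2\eta p^2+16\pi T(r_0+ap).\label{eq:FPformulas}
\end{equation}
The denominator is smaller than $12r_0^2$, term by term. Therefore
\begin{equation}
\frac\kappa T>\frac{4\pi^2}3\left(1+\frac{ap}{r_0}\right)^2 .\label{eq:planarbound}
\end{equation}
The estimate derived in~\cite{FP} is
\begin{equation}
\frac\kappa T\geq\frac{4\pi^2}3\,\frac{\mu^2+\eta p^2}{\mu^2+\eta p^2+4\pi apT},
\end{equation}
and a violation was inferred because its right-hand side lies below $4\pi^2/3$. The estimate is correct, but it is not attained. Indeed, as $a\to\infty$ at fixed $\mu,p,T$, its right-hand side tends to zero while $\kappa/T$ in \eqref{eq:FPformulas} diverges.

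To go beyond planar horizons, we simplify \eqref{eq:P} for this model. Here $G_X=-a/Y$ and $G_{XX}=-a/Y^3$. Hence $\mathcal V=1$, the terms containing $\mathcal D$ cancel, and
\begin{gather}
s^{ij}=h^{ij}+a\sum_IYe^ie^j,\qquad mY^2=\eta Y^2+2a\left(YB_{ee}+\partial_n\lambda-2\lambda D^2\psi/Y\right),\\
-4\lambda u\,\mathcal Cv=4a\lambda v_n\left(D_iv^i+v^iD_i\ln Y\right)=4a\lambda v_n\left(\partial_nv_n+\partial_ev_e+v_nD^2\psi/Y\right).
\end{gather}
In the last step we wrote $v=v_nn+v_ee$ and used $D_i(Yn^i)=D^2\psi$ and $D_i(Ye^i)=0$. In $\mathcal P$ the terms with $D^2\psi$ cancel, and those with $\partial_n$ combine into $2a\partial_n(\lambda v_n^2)$. Integrating this by parts gives
\begin{equation}
\mathcal P[v,0]=\Big\langle\omega^2+(\rho^2-2K)|v|^2+\sum_I\left[(\eta Y^2+2aY\beta)v_n^2+4a\lambda v_n\partial_ev_e\right]\Big\rangle .
\end{equation}
As in~\cite{GLS}, we now eliminate $\rho^2$ by means of the horizon constraint, here \eqref{eq:constraint}. With $W:=4B-2K$,
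\begin{equation}
\mathcal P[v,0]=\Big\langle\omega^2+(12-W)|v|^2-\sum_I\left[\eta Y^2v_e^2+2aY\beta(v_n^2+2v_e^2)-4a\lambda v_n\partial_ev_e\right]\Big\rangle .\label{eq:Psqrt}
\end{equation}

\paragraph{Striped horizons.} Suppose that $\psi^2=py$, and that all other fields are invariant under translations and reflections of $y$. We may write $h=dx^2+b(x)^2dy^2$. Denoting the average over $x$ by a bar, we have $K=-b''/b$, $Y_2=p/b$ and $\Sigma^{xx}=1/\overline{b^{-1}}$.

For sources along $x$, uniqueness forces the flow to be directed along $x$ and independent of $y$. At $\mathcal J^x=0$, the conservation laws \eqref{eq:cons} then fix it completely:
\begin{equation}
j=0,\qquad v=\frac{\mathcal Q^x}{4\pi T}\,f\,\partial_x,\qquad f:=\frac1{b+ap}.
\end{equation}
By \eqref{eq:weak}, $\kappa^{xx}=16\pi^2T/\mathcal P[f\partial_x,0]$. This flow has $\omega=0$, with $v_e=0$ for the first scalar and $v_n=0$ for the second. Since $f'=-b'f^2$, we also have
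\begin{equation}
\av{2Kf^2}=-2\,\overline{b''f^2}=-4\,\overline{b'^2f^3}=-4\av{(1+aY_2)f'^2}.
\end{equation}
These are exactly the gradient terms in \eqref{eq:second}, and \eqref{eq:Psqrt} yields the exact conductivity
\begin{equation}
\frac{16\pi^2T}{\kappa^{xx}}=\av{(12-\eta Y_2^2)f^2}-4\mathcal I_0[f]-2a\,\mathcal I_1[f]-4a\,\mathcal I_2[f].
\end{equation}
If the three second variations are nonnegative, the right-hand side is smaller than $12\,\overline{b/(b+ap)^2}$. We conclude that, for stripes of any amplitude and wavelength with this property,
\begin{equation}
\frac{\kappa^{xx}}T>\frac{4\pi^2}3\left(1+\frac{ap}{\max b}\right)^2\Sigma^{xx}.\label{eq:stripebound}
\end{equation}

\paragraph{General horizons.} We now drop all symmetry, and of the three minimality conditions we keep only $\mathcal I_0\geq0$. Let $s_-\geq1$ and $s_+$ be the smallest and largest eigenvalues of $s^i{}_j$ over the horizon. Put $\delta:=(s_+-s_-)/(s_++s_-)$ and $\|v\|^2:=\av{|v|^2}$.

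As a trial flow we take the closed one-form $v$ in the class of $\zeta_idx^i\neq0$ which obeys $D_i(s^{ij}v_j)=0$. It exists because $s^{ij}$ is positive definite, and it satisfies $\av{\zeta_is^{ij}v_j}=\av{v_is^{ij}v_j}$. Choose $E$ so that $\mathcal J=0$, insert a multiple of $(v,0)$ in \eqref{eq:var}, and optimize over the multiple. This gives
\begin{equation}
\frac{\zeta_i\kappa^{ij}\zeta_j}T\geq\frac{16\pi^2\av{v_is^{ij}v_j}^2}{\mathcal P[v,0]}\geq\frac{16\pi^2s_-^2\|v\|^4}{\mathcal P[v,0]}.\label{eq:trial}
\end{equation}
The condition $\omega=0$ reads $D_i(v_ne^i)=\partial_nv_e+kv_e$. Two integrations by parts then give
\begin{equation}
\av{\lambda v_n\partial_ev_e}=\av{-v_nv_e\partial_e\lambda+\tfrac12v_e^2(\partial_n\lambda-k\lambda)},
\end{equation}
so that \eqref{eq:Psqrt} becomes $\mathcal P[v,0]=\av{(12-W)|v|^2-\mathcal N(v,v)}$, with
\begin{equation}
\mathcal N(v,v):=\sum_I\left\{\eta Y^2v_e^2+2a\left[Y\beta(v_n^2+2v_e^2)+2v_nv_e\partial_e\lambda-v_e^2(\partial_n\lambda-k\lambda)\right]\right\}.
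\end{equation}
Let $\nu$ and $\nu'$ be the least nonnegative constants such that $\mathcal N\geq-\nu h$ and $W\geq-\nu'$ everywhere on the horizon.

Clearly $\av{W|v|^2}\geq-\nu'\|v\|^2$. For a second estimate, write $v=\theta+d\phi$ with $\theta=\theta[\zeta]$. On a torus $\theta$ has no zeros and $D^2\ln|\theta|=K$, as one sees in conformally flat coordinates. Hence $\av{K|\theta|^2}=-2\av{\left|D|\theta|\right|^2}$, and
\begin{equation}
\av{W|\theta|^2}=4\mathcal I_0\big[|\theta|\big]\geq0,
\end{equation}
which is the key step of~\cite{GLS}. To control the difference between $v$ and $\theta$, note that both $\theta^i$ and $s^{ij}v_j$ are orthogonal to $D_i\phi$. Therefore
\begin{equation}
\|d\phi\|^2=\Big\langle D_i\phi\Big(h^{ij}-\frac{2s^{ij}}{s_++s_-}\Big)v_j\Big\rangle\leq\delta\,\|d\phi\|\,\|v\| ,
\end{equation}
and $\|\theta\|\leq\|v\|$. It follows that $\av{\left||v|^2-|\theta|^2\right|}\leq\|d\phi\|\,\|v+\theta\|\leq2\delta\|v\|^2$, whence $\av{W|v|^2}\geq-2\delta\max|W|\,\|v\|^2$. Inserting these estimates in \eqref{eq:trial} and using $\|v\|^2\geq\zeta_i\Sigma^{ij}\zeta_j$, we arrive at
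\begin{equation}
\frac\kappa T\geq\frac{4\pi^2}3\,\frac{s_-^2}{1+\varepsilon}\,\Sigma,\qquad \varepsilon:=\frac{\nu+\min\left(\nu',\,2\delta\max|W|\right)}{12}.\label{eq:genbound}
\end{equation}
At $a=0$ we have $\nu=\delta=0$, so \eqref{eq:genbound} contains the thermal bound in \eqref{eq:old}. At any $a$, the correction $\varepsilon$ vanishes whenever $W$ and $\mathcal N$ are nonnegative. Both are strictly positive for the planar solutions, where $s_-=1+ap/r_0$, and so they stay positive on an open set of inhomogeneous horizon data. More generally, the Einstein value of the bound is guaranteed whenever $\varepsilon\leq s_-^2-1$.

\paragraph{True violations and the optimal constant.} Finally, we return to the planar solutions with $G=\gamma Y^q$, evaluating all quantities at $r_0$. Comparing the denominator of \eqref{eq:planarkappa} with \eqref{eq:planarcon} term by term, we find
\begin{equation}
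\rho^2+\eta Y^2+2q^2GB_0<12\max\left(1,\frac{q^2G}{4s}\right).\label{eq:den}
\end{equation}
Positive dissipation means $\mathcal V\geq0$. Since $s=\mathcal V+qG$, it implies $q^2G/(4s)\leq q/4$. For $q\leq2$ we have $s\geq1$. For $q>2$, the condition $\mathcal V\geq0$ gives $G\leq1/[2(q-1)]$, and hence $s\geq q/[2(q-1)]$. Altogether,
\begin{equation}
\frac\kappa T>\frac{4\pi^2}3\,c(q),\qquad
c(q)=\begin{cases}1,&0<q\leq2,\\[2pt] \dfrac{q^2}{4(q-1)^2},&2\leq q\leq4,\\[8pt] \dfrac{q}{(q-1)^2},&q\geq4.\end{cases}\label{eq:cq}
\end{equation}

This constant is the exact infimum over $\eta,\gamma>0$ and all dissipative planar black holes. Recall from section~\ref{sec:planar} that any data obeying \eqref{eq:planarcon} with $s,B_0>0$ extend to a black hole. For $q\leq2$, let $Y\to0$ and $B_0\to0$. For $q>2$, fix $Y$, choose $\gamma$ so that $G=1/[2(q-1)]$, and let $\eta\to0$. Then \eqref{eq:den} tends to an equality if we send $B_0\to0$ for $q\leq4$, or set $\rho=0$ for $q\geq4$.

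No limit is needed to see a violation. Take $G_2=X$ and $G=X^2/2$, with $p=r_0=1$ and $Q_e=3$. Then $G=1/8$, $\mathcal V=1/4$, $s=3/4$ and $B_0=1/6$ on the horizon. This is a regular, nonextremal and dissipative black hole with
\begin{equation}
\frac\kappa T=\frac{27\pi^2}{32}<\frac{4\pi^2}3 .
\end{equation}

\section{Concluding remarks\label{sec:conc}}

We have reduced DC transport in the theories \eqref{eq:action} to a linear problem on the horizon, with no assumption of homogeneity and no expansion in the couplings. The electric bound of Einstein gravity extends to every dissipative horizon. The thermal bound is more sensitive, because the heat current involves the tensor $s^{ij}$. A coupling $\gamma Y^q$ with $\gamma>0$ always increases the entropy per unit area, but on a planar horizon it increases $s^{ij}$ only for $q<2$. This explains why the square-root model improves on $4\pi^2/3$, while steeper couplings can fall below it.

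We should also state the limits of these results. As in~\cite{DG,GLS,DGGM}, the inhomogeneous statements apply to any regular background and DC perturbation; we have not constructed such backgrounds. For them, positive dissipation and the stated minimality conditions are hypotheses. We do not know whether $\varepsilon$ can be removed from \eqref{eq:genbound}, so a violation by strong two-dimensional disorder in the square-root model is not excluded. Finally, positive dissipation does not by itself establish dynamical stability. It would be interesting to learn how much of the range allowed by \eqref{eq:cq} survives a full analysis of stability and causality.

\appendix
\section{Linearized field equations on the horizon\label{app}}

Complete $\ell$ and $\partial_i$ to a frame on the perturbed horizon by a null vector $\bar\ell$, orthogonal to $\partial_i$, with $g(\ell,\bar\ell)=1$. Lower indices $+$ and $-$ denote contraction with $\ell$ and $\bar\ell$. By stationarity,
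\begin{equation}
\nabla_i\ell=\chi_i{}^j\partial_j+\Omega_i\ell,\qquad \chi_{ij}=D_{(i}v_{j)},
\end{equation}
where $\Omega_i$ is independent of $\tau$. It is of first order because the background is static. On the background, $\nabla_\ell\bar\ell=-2\pi T\bar\ell$ and $\nabla_i\bar\ell=B_i{}^j\partial_j/(2\pi T)$. We abbreviate
\begin{gather}
\chi:=\chi^i{}_i,\qquad f_i:=-2\pi D_i\mathcal T,\qquad c_i:=D^j\chi_{ij}-D_i\chi,\nonumber\\
z_i:=D_iu-\chi_{ij}\psi^j,\qquad \bar z_i:=D_i\lambda-B_{ij}\psi^j .
\end{gather}

Commuting derivatives on $\ell$, and differentiating $\psi$ along the frame, gives the first-order quantities
\begin{gather}
R_{l+ij}=D_i\chi_{jl}-D_j\chi_{il}=h_{il}c_j-h_{jl}c_i,\qquad R_{i+j+}=2\pi T\chi_{ij},\qquad R_{-++i}=f_i,\nonumber\\
R_{+i}=c_i+f_i,\qquad R_{++}=2\pi T\chi,\label{eq:first}\\
\psi_+=u,\qquad \psi_{++}=-2\pi Tu,\qquad \psi_{+i}=z_i,\qquad X_+=v^jX_j .\nonumber
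\end{gather}
The second form of $R_{l+ij}$ uses the fact that the horizon is two-dimensional. Since $g_{+i}=0$, the omitted term of \eqref{eq:eom} does not contribute to $\mathcal G_{+i}$. Every other term contains $F_{+i}$ or one of the quantities \eqref{eq:first}. Its remaining factors may therefore be evaluated on the background, which is why the system closes. The required values are
\begin{gather}
R_{i+j-}=-B_{ij},\qquad R_{+-ij}=0,\qquad R_{ij}=Kh_{ij}-2B_{ij},\qquad R=2(R_{+-}+K-B),\nonumber\\
2\pi T\psi_-=\lambda,\qquad \psi_{+-}=\lambda,\qquad 2\pi T\psi_{-i}=\bar z_i,\qquad \Box\psi=D^2\psi+2\lambda,\\
2\pi TX_-=-\psi^j\cdot\bar z_j-\lambda\cdot\lambda,\qquad \tfrac12\Psi=\mathcal D+2\lambda\cdot D^2\psi+\lambda\cdot\lambda .\nonumber
\end{gather}

Let $\Pi_{ij}:=h_{ij}D^2\psi-\psi_{ij}$ be the cofactor matrix of the Hessian. From $D_iv_j=\chi_{ij}+\frac12\omega\epsilon_{ij}$ we obtain
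\begin{equation}
c_i=Kv_i-\tfrac12\epsilon_{ij}D^j\omega,\qquad z_i=\psi_{ij}v^j+\tfrac12\omega\epsilon_{ij}\psi^j,\qquad \Pi_{ij}\cdot z^j=\mathcal Dv_i-\tfrac12\omega\epsilon_{ij}X^j .\label{eq:twod}
\end{equation}

The Riemann, Ricci and Hessian parts of $U_{+i}$ are, respectively,
\begin{align}
&-2Xc_i-\psi_i\cdot\psi^jc_j-\chi_{ij}\,\lambda\cdot\psi^j+B_{ij}\,u\cdot\psi^j,\nonumber\\
&\psi_i\cdot\psi^j(c_j+f_j)+(\chi\lambda+Bu)\cdot\psi_i-2B_{ij}\,u\cdot\psi^j,\\
&-\Pi_{ij}\cdot z^j-u\cdot\bar z_i-\lambda\cdot z_i .\nonumber
\end{align}
The second line includes the scalar curvature term, against which $R_{+-}$ and $K$ cancel. Their sum is
\begin{equation}
U_{+i}=-2Xc_i+\psi_i\cdot\psi^jf_j-\mathcal Dv_i+\tfrac12\omega\epsilon_{ij}X^j+(\chi\lambda+Bu)\cdot\psi_i-D_i(\lambda\cdot u).\label{eq:U+}
\end{equation}
Taking the terms of \eqref{eq:V} in order, we find
\begin{align}
V_{+i}={}&-(\mathcal D+2\lambda\cdot D^2\psi+\lambda\cdot\lambda)\,u\cdot\psi_i-X_+X_i\nonumber\\
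&+\psi_i\cdot\left[X^jz_j+(\psi^j\cdot\bar z_j+\lambda\cdot\lambda)u+X_+\lambda\right]+X^j\psi_{ij}\cdot u\nonumber\\
&-X^j\psi_j\cdot z_i-(X_+\psi_i+X_iu)\cdot(D^2\psi+2\lambda).
\end{align}
With \eqref{eq:twod} and the identity $(\psi_i\epsilon_{jl}-\psi_j\epsilon_{il})\cdot\psi^l=2X\epsilon_{ij}$, this becomes
\begin{equation}
V_{+i}=t_{ij}v^j+X\omega\epsilon_{ij}X^j+(\psi^j\cdot\bar z_j-2\lambda\cdot D^2\psi)\,u\cdot\psi_i-X_+\lambda\cdot\psi_i-2X_i\,\lambda\cdot u .\label{eq:V+}
\end{equation}
Since $F_{-+}=\rho$, the Maxwell term of $\mathcal G_{+i}$ is $\frac12\rho(E_i+D_iw)$.

We now insert \eqref{eq:U+} and \eqref{eq:V+} in \eqref{eq:eom}. The coefficient of $f_j$ is $s_i{}^j$, and that of $c_i$ is $\mathcal V$. Because $D_j\mathcal V=-\sum_I(G_X+2XG_{XX})X_j$, the vorticity terms add up to $-\frac12\epsilon_{ij}D^j(\mathcal V\omega)$. The result is
\begin{equation}
\mathcal G_{+i}=s_i{}^jf_j+\tfrac12\rho(E_i+D_iw)-\tfrac12\epsilon_{ij}D^j(\mathcal V\omega)-\tfrac12\mathcal M_{ij}v^j+\sum_I\left[\lambda\cdot\psi_i\,\mathcal Cv+\mathcal C^\dagger_i(\lambda\cdot u)\right].
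\end{equation}
Setting this to zero and using \eqref{eq:sources} gives \eqref{eq:stokes}.

It remains to derive the currents. Let $P^{\mu\nu}:=2G_X(g^{\mu\nu}\Box\psi-\psi^{\mu\nu})$, raise the indices of $\delta g_{\mu\nu}$ with the metric, and let $\delta g$ be its trace. Up to terms proportional to the undifferentiated $\delta\psi$, the surface term in the variation of \eqref{eq:action} is
\begin{align}
\Theta^\mu={}&\Big(1+\sum_IG\Big)(\nabla_\nu\delta g^{\mu\nu}-\nabla^\mu\delta g)-F^{\mu\nu}\delta A_\nu+\sum_I\left(\delta g\,\nabla^\mu G-\delta g^{\mu\nu}\nabla_\nu G\right)\nonumber\\
&+\sum_I\left[P^{\mu\nu}\cdot(\nabla_\nu\delta\psi-\psi^\rho\delta g_{\nu\rho})+\tfrac12\psi^\mu\cdot P^{\nu\rho}\delta g_{\nu\rho}\right].
\end{align}
For a diffeomorphism generated by any $\xi$, one has $\Theta^\mu-\xi^\mu\mathcal L=\nabla_\nu H^{\mu\nu}$ on shell, where $\mathcal L$ is the full Lagrangian~\cite{IW}. Matching the terms with derivatives of $\xi$ yields \eqref{eq:H}. When $\xi$ preserves all fields, $\Theta^\mu=0$ and so $\nabla_\nu H^{\mu\nu}=-\xi^\mu\mathcal L$.

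On the horizon, $\nabla r$ equals $\ell$ up to a first-order rescaling, and $\nabla x^i=h^{ij}\partial_j+v^i\bar\ell$ up to a multiple of $\ell$. To first order, therefore,
\begin{equation}
F^{ir}=h^{ij}F_{j+}+v^iF_{-+}=j^i,\qquad H^{ir}=h^{ij}H_{j+}+v^iH_{-+}.
\end{equation}
The Killing vector is $\xi=\ell-v^i\partial_i$, so $\nabla_i\xi_+$ is of second order, while $\nabla_+\xi_-=2\pi T$ and $A_\tau=0$ on the background horizon. Equation \eqref{eq:H} then gives
\begin{equation}
H_{-+}=4\pi T\Big(1+\sum_IG\Big),\qquad H_{i+}=-2\sum_IG_X\psi_i\cdot\psi_{++}=4\pi T\sum_IG_X\psi_i\cdot u .
\end{equation}
Hence $H^{ir}=4\pi Ts^{ij}v_j$, which proves \eqref{eq:flux} and \eqref{eq:cons}. As an independent check, the quantities listed above give $\mathcal G_{++}=2\pi TD_i(s^{ij}v_j)$, so the null-null field equation reproduces the conservation of heat.

\end{document}
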